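# A short proof of the classification of indecomposable Berger algebras in split $\mathfrak g_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fino–Kath classification of indecomposable Berger subalgebras of $\mathfrak g_2^*\subset\mathfrak{so}(4,3)$. The curvature tensors of such a subalgebra are exactly the symmetric quadratic relations among its matrices. Berger's criterion can therefore be tested on the entries of $X^2$, and no space of curvature tensors has to be computed. The same method proves the converse.

## 1. Introduction

For a subalgebra $\mathfrak h\subset\mathfrak{so}(V)$, let $\mathcal K(\mathfrak h)$ be the space of $R\in\Lambda^2V^*\otimes\mathfrak h$ satisfying the first Bianchi identity. Let $\underline{\mathfrak h}$ be the span of all their values $R(x,y)$. We call $\mathfrak h$ a *Berger algebra* if $\underline{\mathfrak h}=\mathfrak h$, and *indecomposable* if it preserves no proper nonzero nondegenerate subspace. Its *socle* is the sum of the minimal invariant subspaces of $V$.

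**Known results.** Fino and Kath [FK1] classified the indecomposable Berger algebras $\mathfrak h\subsetneq\mathfrak g_2^*$ (Theorems 2.4, 2.10 and 2.12 of the first arXiv version). They are of Type I, II or III according as the socle has dimension 1, 2 or 3. They were realised as holonomy algebras in [FK2, V1, V2]. These papers and the more recent [BFK] take the classification from [FK1], and I know of no other proof.

The proof in [FK1] uses spinors to place $\mathfrak h$ in one of two parabolic subalgebras. For each parabolic it solves the Bianchi identity, a linear system in 189 unknowns, and tabulates the solution. It then runs through the conjugacy classes of subalgebras of $\mathfrak{gl}_2$.

**What is new.** We prove the full classification, including the explicit parameter ranges, with three simplifications.

1. Both Bianchi systems and both tables are replaced by one test on the entries of $X^2$ (Corollary 2).
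2. Type I needs no enumeration of subalgebras of $\mathfrak{gl}_2$. It reduces to one lemma on affine vector fields in the plane (Lemma 5).
3. Spinors are not used.

We also give a short algebraic proof of the converse (§8). It is not needed for the theorems of [FK1], which assert necessity. It shows that one parameter value in their Type II list is superfluous.

**Credit.** The coordinates are those of [FK1]. So are the use of the weights of $\mathbb R^4$ in §6 and the passage from planes to binary quartics in §7. One half of Lemma 1 is Bonan's Ricci-flatness theorem [Bo]. The other half is implicit in Alekseevskii's determination of $\mathcal K(\mathfrak g_2)$ [A]. We prove both. The affine action in §5 is analogous to Galaev's use of similarity groups in Lorentzian holonomy.

## 2. Notation and statement

Angle brackets denote linear span, and $\varepsilon_i$ is the standard basis of $\mathbb R^2$ or $\mathbb R^4$. On $V=\mathbb R^7$ take
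$$\omega=\sqrt2\,(e^{167}+e^{235})-e^4\wedge(e^{15}-e^{26}-e^{37}).$$
Its stabiliser $G=G_2^*$, with Lie algebra $\mathfrak g$, preserves the metric whose nonzero products are $(e_1|e_5)=(e_2|e_6)=(e_3|e_7)=1$ and $(e_4|e_4)=-1$. We use three standard facts (for background see [Br, D]).

- $G$ is transitive on null lines.
- The traceless self-adjoint endomorphisms of $V$ form an irreducible $G$-module.
- The cross product, defined by $(x\times y|z)=\omega(x,y,z)$, satisfies $x\times(x\times y)=(x|y)x-(x|x)y$.

We also use the standard matrix forms of the two maximal parabolic subalgebras, recalled below.

For $A=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\in\mathfrak{gl}_2=\mathfrak{gl}(2,\mathbb R)$ put $\tau=\operatorname{tr}A$ and $\tilde A=\tau I-A$. Let
$$N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad P=\operatorname{diag}(1,0),\quad D=\operatorname{diag}(2,1),$$
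and let $\mathfrak d=\langle I,P\rangle$ and $\mathfrak{co}_2=\langle I,J\rangle$. By Lie's theorem and the real Jordan form, the completely reducible subalgebras of $\mathfrak{gl}_2$ are, up to conjugacy,
$$0,\quad \mathbb R\operatorname{diag}(1,\mu)\ (|\mu|\le1),\quad \mathfrak d,\quad \mathbb R(aI+J),\quad \mathfrak{co}_2,\quad \mathfrak{sl}_2,\quad \mathfrak{gl}_2.\tag{1}$$
The last four are the irreducible ones. The remaining subalgebras are $\mathbb RN$, $\mathbb R(I+N)$, $\langle I,N\rangle$, $\langle\operatorname{diag}(\lambda,\lambda-1),N\rangle$ and $\langle I,P,N\rangle$. We need this second list only to compare our statement with [FK1].

**The stabiliser $\mathfrak p_1$ of $\langle e_1\rangle$** consists of the matrices
$$h(A,v,u,y)=\begin{pmatrix}
\tau&-u_2&u_1&\sqrt2v&0&-y_1&-y_2\\
0&a_1&a_2&\sqrt2u_1&y_1&0&v\\
0&a_3&a_4&\sqrt2u_2&y_2&-v&0\\
0&0&0&0&\sqrt2v&\sqrt2u_1&\sqrt2u_2\\
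0&0&0&0&-\tau&0&0\\
0&0&0&0&u_2&-a_1&-a_3\\
0&0&0&0&-u_1&-a_2&-a_4\end{pmatrix}.$$
Writing $A$ for $h(A,0,0,0)$, we have
$$\begin{aligned}
[A,h(0,v,u,y)]&=h(0,\tau v,Au,Ay+\tau y),\\
[h(0,v,u,y),h(0,v',u',y')]&=h\big(0,2\det(u,u'),0,3(v'u-vu')\big).
\end{aligned}\tag{2}$$
Let $W,U_1,U_2,Y_1,Y_2$ be the basis of $\mathfrak m=\{A=0\}$ dual to $v,u_1,u_2,y_1,y_2$. Then $M=[\mathfrak m,\mathfrak m]=\langle W,Y_1,Y_2\rangle$ is an abelian ideal. Put
$$T=N+U_2,\qquad T'=P+U_2.$$

**The stabiliser $\mathfrak p_2$ of $\langle e_1,e_2\rangle$** consists, in the basis $(e_1,e_2\,;\,e_3,e_4,e_7\,;\,e_5,e_6)$, of the matrices
$$k(A,z,c)=\begin{pmatrix}A&\sigma(z)&cJ\\0&\rho(A)&\sigma(z)^*\\0&0&-A^\top\end{pmatrix},\qquad z\in\mathbb R^4,\ c\in\mathbb R,$$
where
$$\sigma(z)=\begin{pmatrix}z_2&\sqrt2z_3&z_4\\z_1&\sqrt2z_2&z_3\end{pmatrix},\quad
\sigma(z)^*=\begin{pmatrix}-z_4&-z_3\\\sqrt2z_3&\sqrt2z_2\\-z_2&-z_1\end{pmatrix},\quad
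\rho(A)=\begin{pmatrix}a_1-a_4&-\sqrt2a_2&0\\-\sqrt2a_3&0&-\sqrt2a_2\\0&-\sqrt2a_3&a_4-a_1\end{pmatrix}.$$
When working in $\mathfrak p_2$ we write $A$ for $k(A,0,0)$, and we put $\Gamma=k(0,0,1)$. Then
$$[A,k(0,z,c)]=k(0,A\cdot z,\tau c),\qquad [k(0,z,c),k(0,z',c')]=\eta(z,z')\,\Gamma,\tag{3}$$
where
$$\sigma(A\cdot z)=A\sigma(z)-\sigma(z)\rho(A),\qquad \eta(z,z')=z_4z_1'-z_1z_4'+3(z_2z_3'-z_3z_2').$$

In both parabolics, $\mathfrak{gl}_2$ is the Lie algebra of a Levi subgroup $GL(2,\mathbb R)\subset G$. In the second it acts on $z$ as on the binary cubic
$$f_z=z_1y^3+3z_2xy^2+3z_3x^2y+z_4x^3,$$
twisted by $\det^{-1}$. In particular:

- $\operatorname{diag}(1,\mu)$ has eigenvalues $2\mu-1,\ \mu,\ 1,\ 2-\mu$ on $\varepsilon_1,\dots,\varepsilon_4$.
- $J$ has eigenvalues $\pm i$ on $Z_+=\{(3r,s,r,3s)\}$ and $\pm3i$ on $Z_-=\{(r,s,-r,-s)\}$.

For a subspace $Z\subset\mathbb R^4$ put
$$\mathfrak n(Z)=\{k(0,z,c):z\in Z,\ c\in\mathbb R\},\qquad \ker Z=\bigcap_{z\in Z}\ker\sigma(z)\subset\langle e_3,e_4,e_7\rangle .$$
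Call $Z$ *admissible* if $\ker Z=0$. Coordinate subspaces are written $Z_{13}=\langle\varepsilon_1,\varepsilon_3\rangle$, and so on.

For $w\neq0$ the map $z\mapsto\sigma(z)w$ has rank 2, so every $Z$ of dimension at least 3 is admissible. No $Z$ of dimension at most 1 is. By inspection, $Z_{13},Z_{23},Z_{24},Z_+$ are admissible, while $Z_{12},Z_{14},Z_{34},Z_-$ have kernels spanned by $e_7,\ e_4,\ e_3,\ e_3+e_7$ respectively.

**Theorem.** *A subalgebra $\mathfrak h\subsetneq\mathfrak g$ is an indecomposable Berger algebra if and only if it is $G$-conjugate to one of the following. The Roman numeral is the dimension of the socle.*

**Type I** (in $\mathfrak p_1$).

- **(I.1)** $\mathfrak a\ltimes\mathfrak m$, for any subalgebra $\mathfrak a\subset\mathfrak{gl}_2$.
- **(I.2)** $\mathfrak l+M$, where $\mathfrak l$ is one of $\langle T\rangle$, $\langle T,D\rangle$, $\langle T,U_1\rangle$, $\langle T,D,U_1\rangle$, $\langle T',U_1\rangle$, $\langle T',N,U_1\rangle$.
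- **(I.3)** $\langle T,D,Y_1,Y_2\rangle$.

**Type II** (in $\mathfrak p_2$).

- **(II.1)** $\mathfrak a\ltimes\mathfrak n(\mathbb R^4)$, with $\mathfrak a\in\{\mathfrak{sl}_2,\mathfrak{gl}_2\}$.
- **(II.2)** $\mathfrak a\ltimes\mathfrak n(Z)$, with $\mathfrak a\in\{\mathfrak{co}_2,\mathbb R(aI+J)\}$ and $Z\in\{\mathbb R^4,Z_+\}$.
- **(II.3)** $\mathfrak d\ltimes\mathfrak n(Z)$, with $Z\in\{\mathbb R^4,Z_{13},Z_{23},Z_{123},Z_{124}\}$.
- **(II.4a)** $\mathbb R\operatorname{diag}(1,\mu)\ltimes\mathfrak n(Z)$, with $-1\le\mu<1$, where $Z$ is $Z_{23}$ or a coordinate subspace of dimension at least 3.
- **(II.4b)** $\mathbb R\,k(\operatorname{diag}(1,\frac12),\varepsilon_1,0)\ltimes\mathfrak n(Z)$, with $Z\in\{Z_{23},Z_{234}\}$.
- **(II.4c)** $\mathbb RP\ltimes\mathfrak n(Z_{24})$, or $\mathbb R\,k(P,\varepsilon_2,0)\ltimes\mathfrak n(Z)$ with $Z\in\{Z_{14},Z_{34},Z_{134}\}$.
- **(II.5)** $\mathfrak a\ltimes\mathfrak n(Z)$, with $\mathfrak a\in\{0,\mathbb RI\}$ and $Z$ admissible. Proposition 6 gives normal forms for $Z$.

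**Type III** (in $\mathfrak p_1$).

- **(III.1)** $\mathfrak a\ltimes M$, with $\mathfrak a\in\{0,\mathbb RP,\mathfrak d,\mathfrak{co}_2,\mathfrak{sl}_2,\mathfrak{gl}_2\}$.
- **(III.2)** $\mathfrak a\ltimes\langle W,Y_1\rangle$, with $\mathfrak a\in\{0,\mathbb RP\}$.

*Comparison with [FK1].* Their $\mathfrak u(1)$, $\mathfrak m(1,0,2)$ and $\mathfrak m(1,0,1)$ are our $\mathfrak{co}_2$, $M$ and $\langle W,Y_1\rangle$. The numbering in Type II is theirs. In Type I, our (I.1) comprises their cases 1, 2a, 3a and 4a. The six algebras (I.2) belong, in order, to their cases 4b, 2c, 4b, 2c, 3b, 2b. Finally (I.3) is their case 2c with $i=j=0$. Their entry 2c with $(i,j)=(0,1)$ is not a subalgebra and is already omitted in [FK2].

## 3. Curvature tensors are quadratic relations

Let $X_i$ be a basis of $\mathfrak h\subset\mathfrak g$. By pair symmetry, every $R\in\mathcal K(\mathfrak h)$ has the form
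$$R(x,y)=\sum r_{ij}\,(X_ix|y)\,X_j,\qquad r_{ij}=r_{ji}.$$
We identify $R$ with $\sum r_{ij}X_i\otimes X_j\in S^2\mathfrak h$. The linear forms $X\mapsto(Xx|y)$ span $\mathfrak h^*$. So the span of the values of $R$ consists of its *contractions* $\sum r_{ij}m(X_i)X_j$ with $m\in\mathfrak h^*$.

**Lemma 1.** *A symmetric tensor $\sum r_{ij}X_i\otimes X_j$ lies in $\mathcal K(\mathfrak h)$ if and only if $\sum r_{ij}X_iX_j=0$ in $\operatorname{End}V$.*

*Proof.* Let $X^\flat$ be the 2-form $(X\cdot|\cdot)$. The Bianchi identity says that $\sum r_{ij}X_i^\flat\wedge X_j^\flat=0$.

Put $\alpha_1=e^{51}$, $\alpha_2=e^{26}$, $\alpha_3=e^{37}$. Up to a factor, the $G$-invariant form $*\omega$ is
$$\psi=\sum_{i<j}\alpha_i\wedge\alpha_j+e^4\wedge(\beta e^{167}+\beta'e^{235})$$
for some constants $\beta,\beta'$. For self-adjoint $B$ define
$$L(B)=\tfrac{d}{dt}\big|_{t=0}(e^{tB})^*\psi-\tfrac12(\operatorname{tr}B)\,\psi .$$
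We claim that
$$L(X^2)=-X^\flat\wedge X^\flat\qquad(X\in\mathfrak g).\tag{4}$$

Both sides are polynomial and equivariant, and the conjugates of the diagonal Cartan subalgebra contain an open subset of $\mathfrak g$. So we may take $X$ diagonal. Then $X^\flat=\sum\lambda_i\alpha_i$ with $\lambda_1+\lambda_2+\lambda_3=0$, and $\frac12\operatorname{tr}X^2=\sum\lambda_i^2$. In $L(X^2)$ the terms containing $e^4$ cancel. The coefficient of $\alpha_i\wedge\alpha_j$ is $\lambda_i^2+\lambda_j^2-\lambda_k^2=-2\lambda_i\lambda_j$, where $k$ is the third index. This proves (4).

We have $L(\mathrm{Id})=\frac12\psi$, and (4) with $\lambda=(1,-1,0)$ shows that the image of $L$ is larger than $\mathbb R\psi$. So $L$ is nonzero on both irreducible summands of its domain, which have dimensions 1 and 27. Hence $L$ is injective. Polarising (4) now gives the lemma. ∎

Let $Q\subset S^2\mathfrak h^*$ be the span of the matrix entries of $X^2$, regarded as quadratic forms in $X\in\mathfrak h$.

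**Corollary 2 (the test).** *Let $\mathfrak h$ be a Berger algebra and $0\ne\ell\in\mathfrak h^*$. Then $\ell\cdot\mathfrak h^*\not\subset Q$. Equivalently, if $\ell\ell_1,\dots,\ell\ell_n\in Q$, then the linear forms $\ell_1,\dots,\ell_n$ all vanish on some nonzero element of $\mathfrak h$.*

*Proof.* By Lemma 1, $Q$ annihilates $\mathcal K(\mathfrak h)$. If $\ell\cdot\mathfrak h^*\subset Q$, then $\ell$ kills every contraction of every $R\in\mathcal K(\mathfrak h)$. So it kills $\underline{\mathfrak h}=\mathfrak h$. ∎

## 4. Two reductions

In §§4–6, $\mathfrak h\subsetneq\mathfrak g$ is an indecomposable Berger algebra with socle $S$. Put $F=\langle e_1,e_2,e_3\rangle=\ker(e_1\times\cdot)$.

**Lemma 3.** *Up to conjugacy, $S$ is $\langle e_1\rangle$, $\langle e_1,e_2\rangle$ or $F$. Accordingly $\mathfrak h$ lies in $\mathfrak p_1$, $\mathfrak p_2$ or $\mathfrak p_1$.*

*Proof.* First, $V$ is reducible. Otherwise it is absolutely irreducible, since its dimension is odd, and $\mathfrak h$ is semisimple of rank at most 2. Among such algebras only types $A_1$ and $G_2$ have a faithful irreducible module of dimension 7. For $A_1$, the multiplication map $S^2\mathfrak h_{\mathbb C}\to\operatorname{End}V_{\mathbb C}$ is nonzero on both irreducible summands, as the Casimir element and the square of a root vector show. Hence $\mathcal K(\mathfrak h)=0$, a contradiction.

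Next we note:

(∗) *No invariant isotropic $E\neq0$ is paired perfectly with an invariant subspace $E'$.*

Indeed, $E\oplus E'$ would be nondegenerate of even dimension.

A minimal invariant subspace $E$ is degenerate, hence isotropic. By (∗), $E^\perp$ has no invariant complement, so $S\neq V$. An invariant complement of $S\cap S^\perp$ in $S$ is nondegenerate, hence zero. Thus $S$ is isotropic and $\dim S\le3$. If $\dim S=1$, move $S$ to $\langle e_1\rangle$.

Suppose $x,x'\in S$ and $e=x\times x'\neq0$. The cross product identity gives $x\times e=x'\times e=0$. It follows that $e$ is null and that $x,x',e$ are linearly independent.

If $\dim S=2$, the invariant space $S\times S$ has dimension at most 1, so it lies in $S$. By the previous paragraph it is zero. Move a line of $S$ to $\langle e_1\rangle$. Then $S\subset F$, and the Levi subgroup of $\mathfrak p_1$ moves $S$ to $\langle e_1,e_2\rangle$.

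If $\dim S=3$, then $\omega|_S=0$, since otherwise $S\times S$ would be paired perfectly with $S$. So the products $x\times x'$ are null vectors of $S^\perp$, and all such vectors lie in $S$. Take for $e$ a nonzero product, or any nonzero element of $S$ if all products vanish. Then $S\subset\ker(e\times\cdot)$. Moving $\langle e\rangle$ to $\langle e_1\rangle$ gives $S=F$, and $F\times F=\langle e_1\rangle$ is invariant. ∎

From now on $\mathfrak a$ denotes the projection of $\mathfrak h$ to $\mathfrak{gl}_2$.

**Lemma 4 (splitting).** *Let $E$ be a $\mathfrak{gl}_2$-module and $\mathfrak l\subset\mathfrak{gl}_2\ltimes E$ a subalgebra with projection $\mathfrak a$. Suppose that $\mathfrak a$ is $0$ or $\mathfrak{sl}_2$, or has a central element acting invertibly on $E$. Then $\mathfrak l$ is conjugate under $\exp E$ to $\mathfrak a\ltimes(\mathfrak l\cap E)$.*

*Proof.* Modulo $\mathfrak l\cap E$, the algebra $\mathfrak l$ is the graph of a cocycle $\varphi:\mathfrak a\to E/(\mathfrak l\cap E)$. We need $\varphi$ to be a coboundary. For $\mathfrak{sl}_2$ this is Whitehead's lemma. If $B$ is central and invertible, then $B\varphi(A)=A\varphi(B)$, so $\varphi(A)=A\,B^{-1}\varphi(B)$. ∎

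## 5. Types I and III

For $X=h(A,v,u,y)$ put $q_{ij}=(Xe_i|Xe_j)=-(X^2e_i|e_j)$. These forms span $Q$. Multiplying columns of $X$ gives
$$\begin{gathered}
q_{15}=-\tau^2,\quad q_{25}=(\tau+a_1)u_2-a_3u_1,\quad q_{35}=a_2u_2-(\tau+a_4)u_1,\quad q_{45}=-\sqrt2\,\tau v,\\
q_{55}=-2\big(v^2+\det(u,y)\big),\qquad (q_{56},q_{57})^\top=\tilde Ay-vu,\\
q_{66}=2(a_2v-u_1^2),\quad q_{67}=(a_4-a_1)v-2u_1u_2,\quad q_{77}=-2(a_3v+u_2^2).
\end{gathered}\tag{5}$$
The other $q_{ij}$ involve only $A$ and $u$. They include the entries of $-A^2$.

The quotient $\mathfrak p_1/M=\mathfrak{gl}_2\ltimes\mathbb R^2$ is the affine algebra of the plane, with $h(A,v,u,y)$ acting by the vector field $x\mapsto Ax+u$. Every affine change of coordinates is induced by an element of $G$.

For $x\in\mathbb R^2$ let $\varphi_x=e^1+x_2e^2-x_1e^3\in F^*$. The upper left $3\times3$ block of $X$ gives
$$\tau\varphi_x-\varphi_x\circ X=\varphi_{Ax+u}-e^1 .$$
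Taking annihilators, we obtain the following correspondence.

(∗∗) *Invariant planes in $F$ not containing $e_1$ correspond to fixed points in $\mathbb R^2$. Invariant lines in $F$ other than $\langle e_1\rangle$ correspond to invariant affine lines in $\mathbb R^2$.*

### Type III

Here $F$ is completely reducible. So $\mathfrak a$ is in the list (1), and by (∗∗) there is a fixed point. Translate it to the origin, so that $u=0$ on $\mathfrak h$. Whenever $u=0$ on $\mathfrak h$, the form $v$ is nonzero on $\mathfrak h$, since otherwise $\mathfrak he_4=0$. By (5), $Q$ contains
$$\tau^2,\quad v^2,\quad va_1,\dots,va_4,\quad\text{and the entries of }A^2\text{ and }\tilde Ay.$$
The test with $\ell=v$ shows that the $\mathfrak a$-invariant space $\mathfrak y=\{y:h(0,0,0,y)\in\mathfrak h\}$ is nonzero.

- If $\mathfrak a=0$, we may assume $\varepsilon_1\in\mathfrak y$.
- If $\mathfrak a=\mathbb RB\neq0$, write $A=tB$. Since $B^2\neq0$, the space $Q$ contains $t^2$, $tv$ and the entries of $t\tilde By$. By the test, $\tilde B$ kills a nonzero vector of $\mathfrak y$. So $B$ is singular, $\mathfrak a=\mathbb RP$ and $\varepsilon_1\in\mathfrak y$.
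- If $\mathfrak a=\mathfrak d$, then $Q$ contains $a_1\cdot\{a_1,a_4,v,y_2\}$ and $a_4\cdot\{a_1,a_4,v,y_1\}$. By the test, $\mathfrak y=\mathbb R^2$.
- If $\mathfrak a$ is $\mathfrak{co}_2$, $\mathfrak{sl}_2$ or $\mathfrak{gl}_2$, then $\mathfrak y=\mathbb R^2$ by irreducibility.

Both $I$ and $P$ act invertibly on $M$. By Lemma 4 we may therefore assume $\mathfrak h=\mathfrak a\ltimes(\mathfrak h\cap M)$. Since $v\ne0$ on $\mathfrak h$, either $\mathfrak h\cap M=M$, or $\mathfrak a\subset\mathbb RP$ and $\mathfrak h\cap M=\langle W+\beta Y_2,Y_1\rangle$. In the second case, conjugation by $\exp(-\beta U_2/3)$ removes $\beta$ and fixes $P$ and $Y_1$. This gives (III.1) and (III.2).

### Type I

Let $\mathfrak l$ be the image of $\mathfrak h$ in $\mathfrak p_1/M$. By (∗∗), it has no invariant point or line. If $\mathfrak l$ contains all translations, then $\mathfrak h\cap\mathfrak m$ maps onto $\mathfrak m/[\mathfrak m,\mathfrak m]$. As $\mathfrak m$ is nilpotent, $\mathfrak m\subset\mathfrak h$, which is (I.1). Otherwise the following lemma applies.

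**Lemma 5.** *Suppose a subalgebra $\mathfrak l\subset\mathfrak{gl}_2\ltimes\mathbb R^2$ has no invariant point or line and does not contain all translations. Then it is affinely conjugate to one of the six algebras $\mathfrak l$ in (I.2).*

*Proof.* If the linear part were irreducible, $\mathfrak l$ would contain no nonzero translation, and Lemma 4 would give a fixed point. So we may assume that the linear part is upper triangular and that $\mathfrak l\cap\mathbb R^2\subset\langle U_1\rangle$.

Modulo $U_1$, the upper triangular affine algebra is the direct sum
$$\langle P,N\rangle\oplus\langle I,U_2\rangle,\qquad [P,N]=N,\quad[I,U_2]=U_2.$$
The image $\mathfrak l'$ of $\mathfrak l$ does not contain $U_2$. No line $x_2=\text{const}$ is invariant, so the projection of $\mathfrak l'$ to the second summand is either everything or $\langle U_2\rangle$.

In the first case, the intersection of $\mathfrak l'$ with the second summand is an ideal of that summand not containing $U_2$, hence zero. So $\mathfrak l'$ is the graph of an isomorphism between the summands:
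$$\mathfrak l'=\langle\beta N+U_2,\ P+\gamma N+I\rangle,\qquad\beta\ne0.$$

In the second case, $\mathfrak l'=K+\langle\xi+U_2\rangle$, where $K=\mathfrak l'\cap\langle P,N\rangle$ is normalised by $\xi\in\langle P,N\rangle\setminus K$. This forces $K=0$ or $K=\langle N\rangle$.

Conjugation by $\exp(\mathbb RN)$ adds multiples of $N$ to $P$, and scalar matrices rescale $U_2$. So we may assume that $\mathfrak l'$ is $\langle T,D\rangle$, $\langle T\rangle$, $\langle T'\rangle$ or $\langle T',N\rangle$. If $U_1\in\mathfrak l$, we are done. Otherwise $\mathfrak l$ is spanned by these generators, each modified by a multiple of $U_1$.

- $\langle T'+\gamma U_1\rangle$ preserves the line $x_1=-\gamma$, so it is excluded.
- $\langle T'+\gamma U_1,N+\delta U_1\rangle$ is not a subalgebra, since the bracket of its generators is $N+(\delta-1)U_1$.
- $\langle T+\gamma U_1\rangle$ is conjugate to $\langle T\rangle$ by a translation.
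- For $\langle T+\gamma U_1,D+\delta U_1\rangle$, a translation along $\varepsilon_1$ makes $\delta=0$. Then $[D,T+\gamma U_1]=T+2\gamma U_1$ forces $\gamma=0$. ∎

It remains to determine $\mathfrak h\cap M$. Choose $X=h(A,*,\varepsilon_2,*)\in\mathfrak h$ with $A\in\{N,P\}$. By (2), the operator $\operatorname{ad}X-\tau$ sends
$$h(0,*,\varepsilon_1,*)\mapsto h(0,-2,0,*),\qquad h(0,v,0,y)\mapsto h(0,0,0,Ay+3v\varepsilon_2).\tag{6}$$
Note that $Ay\in\langle\varepsilon_1\rangle$, and that $[h(0,*,\varepsilon_1,*),h(0,1,0,*)]=3Y_1$. Hence $U_1\in\mathfrak l$ implies $M\subset\mathfrak h$, and we are in (I.2).

Now let $\mathfrak l$ be $\langle T\rangle$ or $\langle T,D\rangle$, and suppose $M\not\subset\mathfrak h$. Write the elements of $\mathfrak h$ as $sD+tT$ modulo $M$. By (6), $\operatorname{ad}X$ maps $W\mapsto3Y_2$ and $Y_2\mapsto Y_1$. So $v$ vanishes on $\mathfrak h\cap M$, which means that on $\mathfrak h$ it is a linear combination of $s$ and $t$. By (5),
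$$q_{15}=-9s^2,\quad q_{25}=5st,\quad q_{35}=t^2,\quad q_{55}=2(ty_1-v^2),\quad q_{56}=sy_1-ty_2 .$$
Hence $v^2\in Q$ and $t\cdot\{s,t,y_1\}\subset Q$. The test gives $Y_2\in\mathfrak h$, and then $Y_1\in\mathfrak h$.

If $s$ vanished on $\mathfrak h$, then also $ty_2\in Q$, contradicting the test. So $\mathfrak h=\langle D+\beta W,\,T+\gamma W,\,Y_1,Y_2\rangle$. Conjugation by $\exp(\beta W/3)$ makes $\beta=0$. Then $[D,T+\gamma W]=T+3\gamma W$ forces $\gamma=0$. This is (I.3).

## 6. Type II

The upper right block of $k(A,z,c)^2$ is $c\,(2A-\tau I)J+H(z)$, where
$$H(z)=\sigma(z)\sigma(z)^*=\begin{pmatrix}2(z_3^2-z_2z_4)&z_2z_3-z_1z_4\\z_2z_3-z_1z_4&2(z_2^2-z_1z_3)\end{pmatrix}.$$
For diagonal $A$, the upper middle block is
$$A\sigma(z)+\sigma(z)\rho(A)=\begin{pmatrix}(2a_1-a_4)z_2&\sqrt2a_1z_3&a_4z_4\\a_1z_1&\sqrt2a_4z_2&(2a_4-a_1)z_3\end{pmatrix}.$$
So if $\mathfrak a\subset\mathfrak d$, then $Q$ contains
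$$\begin{gathered}
a_1\cdot\{a_1,z_1,z_2,z_3\},\qquad a_4\cdot\{z_2,z_3,z_4\},\\
z_2^2-z_1z_3,\qquad z_3^2-z_2z_4,\qquad (a_4-a_1)c+z_2z_3-z_1z_4 .
\end{gathered}\tag{7}$$

Since $S=\langle e_1,e_2\rangle$ is completely reducible, we may assume that $\mathfrak a$ is in the list (1). Let
$$Z=\{z:k(0,z,c)\in\mathfrak h\text{ for some }c\}.$$
This space is $\mathfrak a$-invariant. In particular it is a coordinate subspace if $\mathfrak a$ contains a nonscalar diagonal matrix.

**Step 1: the shape of $\mathfrak h$ modulo $\Gamma$.** Lemma 4 applies in $\mathfrak p_2/\langle\Gamma\rangle=\mathfrak{gl}_2\ltimes\mathbb R^4$, unless $\mathfrak a=\mathbb R\operatorname{diag}(1,\mu)$ with $\mu=\frac12$ or $\mu=0$. In these two cases $\operatorname{diag}(1,\mu)$ has kernel $\langle\varepsilon_1\rangle$ or $\langle\varepsilon_2\rangle$ on $\mathbb R^4$. We can conjugate the $z$-part of its lift into that kernel, and rescale it by a scalar matrix. So one of the following holds modulo $\Gamma$.

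- *Split case:* $\mathfrak h=\mathfrak a\ltimes Z$.
- *Twisted case:* $\mathfrak h=\langle k(\operatorname{diag}(1,\mu),\varepsilon_j,0)\rangle+Z$, where $(\mu,j)$ is $(\frac12,1)$ or $(0,2)$, and $\varepsilon_j\notin Z$. Here $z_j=a_1$ on $\mathfrak h$.

In the split case $Z$ is admissible. Indeed, $\ker Z$ is $\mathfrak h$-invariant by the formula for $\sigma(A\cdot z)$, and $\mathfrak h$ acts on it through $\rho(\mathfrak a)$. The algebra $\rho(\mathfrak a)$ is irreducible or is spanned by one semisimple matrix. So $\ker Z$ lies in the socle $\langle e_1,e_2\rangle$ and must be zero.

**Step 2: the possible $Z$.** If $\mathfrak a$ is irreducible, the admissible invariant subspaces are those in (II.1) and (II.2). If $\mathfrak a=\mathfrak d$, they are those in (II.3), up to the exchange of coordinates in $\mathbb R^2$, which swaps $\langle\varepsilon_i\rangle$ and $\langle\varepsilon_{5-i}\rangle$. If $\mathfrak a\subset\mathbb RI$, we get (II.5).

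Let $\mathfrak a=\mathbb R\operatorname{diag}(1,\mu)$ with $\mu\neq1$. If $Z$ contains $Z_{23}$ or $Z_{14}$, every possibility allowed by Step 1 is listed in (II.4).

Suppose $Z$ contains neither. Then each of $z_2z_3$ and $z_1z_4$ has a factor $z_i$ with $\varepsilon_i\notin Z$. That factor vanishes on $\mathfrak h$, unless we are in the twisted case and $i=j$. In that event the product is $a_1z_4=2a_4z_4$ (for $\mu=\frac12$) or $a_1z_3$ (for $\mu=0$). So both products lie in $Q$, and (7) gives $a_1c\in Q$.

The test with $\ell=a_1$ now requires $a_1z_4\notin Q$. Hence $\mu=0$ and $\varepsilon_4\in Z$, so $Z$ is $Z_4$, $Z_{24}$ or $Z_{34}$. In the split case only $Z_{24}$ is admissible. In the twisted case $\varepsilon_2\notin Z$, and $Z=Z_4$ would give $a_1z_4=z_2z_4-z_3^2\in Q$. This leaves $Z_{34}$. Both survivors are listed in (II.4c).

**Step 3: $\Gamma\in\mathfrak h$.** Suppose not. Then the entries of $A$ and $z$ span $\mathfrak h^*$. By (3), $\eta$ vanishes on $Z$, so $\dim Z\le2$ and $Z\ne Z_{23},Z_{14},Z_+$. Four cases remain.

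- *Twisted, with $Z=Z_{34}$.* The bracket $[k(P,\varepsilon_2,*),k(0,\varepsilon_3,c)]=k(0,\varepsilon_3,c+3)$ puts $\Gamma$ in $\mathfrak h$.
- *Split, with $\mathfrak a\subset\mathfrak d$ and $Z=Z_{13}$ or $Z_{24}$.* By (7), $z_3\mathfrak h^*\subset Q$ or $z_2\mathfrak h^*\subset Q$ respectively. This contradicts the test.
- *$\mathfrak a=\mathbb RI$.* By (7), $a_1\mathfrak h^*\subset Q$, again contradicting the test.
- *$\mathfrak a=0$.* Then $\mathfrak h\cong Z$ is abelian of dimension 2. The space $\mathcal K(\mathfrak h)$ contains a tensor of rank 2, because its contractions span $\mathfrak h$ and the sum of two independent symmetric rank-one tensors has rank 2. Over $\mathbb C$ this tensor is the symmetric product of two basis vectors. So Lemma 1 gives a basis $z,z'$ of $Z_{\mathbb C}$ with
$$\sigma(z)\sigma(z')^*=\sigma(z')\sigma(z)^*=0.$$
The ranks of $\sigma(z)$ and $\sigma(z')$ then sum to at most 3, so we may assume that $\sigma(z')$ has rank 1. The entries of $H(z')$ are multiples of its $2\times2$ minors, so $\sigma(z')\sigma(z')^*=0$ as well. Thus the nonzero image of $\sigma(z')^*$ lies in $(\ker Z)_{\mathbb C}$, contradicting admissibility.

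So $\Gamma\in\mathfrak h$, and $\mathfrak h$ is one of the algebras (II.1)–(II.5). This proves the "only if" part of the Theorem. ∎

## 7. Normal forms in (II.5)

**Proposition 6.** *Every admissible $Z$ is $GL(2,\mathbb R)$-equivalent to $\mathbb R^4$, $Z_{13}$, $Z_{23}$, $Z_{134}$, $Z_{234}$, or one of the following:*

- (a) $\langle\varepsilon_1+\varepsilon_3,\ \varepsilon_4\rangle$;
- (b) $\langle\varepsilon_3,\ \varepsilon_2-\varepsilon_4\rangle$;
- (c) $\langle\varepsilon_1+\alpha\varepsilon_2,\ \alpha\varepsilon_3+\varepsilon_4\rangle$, *with* $\frac{\sqrt3-1}{\sqrt6}\le\alpha\le\frac{\sqrt3+1}{\sqrt6}$;
- (d) $\langle s\varepsilon_1-\alpha\varepsilon_3,\ \alpha\varepsilon_2-\varepsilon_4\rangle$, *with* $0<s\le1$ *and* $3\alpha^2-(s+1)\alpha-s=0$;
- (e) $\{z:z_3=\kappa z_1\}$, *with* $\kappa=\pm1$.

*All of these are admissible except (d) with $s=\alpha=1$.*

This is the list in [FK1]. The exceptional plane is $Z_-$. Its algebras kill the non-null vector $e_3+e_7$, so they are decomposable and can be deleted from that list.

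*Proof.* A hyperplane is the $\eta$-orthogonal space of a nonzero cubic. According to its zeros, the cubic is equivalent to $x^3$, $x^2y$ or $x^3\pm xy^2$. These give $Z_{234}$, $Z_{134}$ and (e).

A plane $\langle z,z'\rangle$ has Plücker coordinates $p_{ij}=z_iz_j'-z_jz_i'$, which satisfy $p_{14}p_{23}=p_{13}p_{24}-p_{12}p_{34}$. The Jacobian of $f_z$ and $f_{z'}$ is proportional to the nonzero quartic
$$\Phi=p_{12}y^4+2p_{13}xy^3+(p_{14}+3p_{23})x^2y^2+2p_{24}x^3y+p_{34}x^4 .$$
We normalise $\Phi$ up to a factor and solve for the $p_{ij}$, writing $\alpha=p_{23}$.

*Case 1: $\Phi$ has at least two simple real zeros in $\mathbb RP^1$.* Choose two, taking neighbours if there are four, and move them to $0$ and $\infty$. Rescaling $x$ and $y$ gives $\Phi=2xy(x^2+rxy+y^2)$ with $r\ge0$.

If $r>2$, the other zeros are $-q$ and $-1/q$, where $0<q<1$ and $r=q+1/q$. Passing to the next pair of neighbours replaces the cross-ratio $q^2$ by $1-q^2$. So we may assume $q^2\geq\frac12$, that is, $r\le3/\sqrt2$.

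Now $p_{13}=p_{24}=1$ and $p_{12}=p_{34}=0$. Hence $p_{14}=1/\alpha$ and $0\le3\alpha+1/\alpha=2r\le3\sqrt2$. This is (c).

*Case 2: $\Phi$ is not as in Case 1 and has a nonreal zero.* Then it is the product of a definite and a semidefinite quadratic form. Diagonalising them simultaneously gives $\Phi=(x^2+y^2)(x^2+sy^2)$ with $0\le s\le1$. Thus
$$p_{34}=1,\quad p_{12}=s,\quad p_{13}=p_{24}=0,\quad p_{14}=1+s-3\alpha,\quad \alpha p_{14}=-s.$$
For $s>0$ this is (d). For $s=0$, either $\alpha=0$, which is (a), or $\alpha=\frac13$, which is (b) after rescaling $x$.

*Case 3: otherwise.* Then $\Phi$ is equivalent to $x^4$, $xy^3$ or $x^2y^2$. The first gives $Z_{34}$, the second $Z_{13}$, and the third $Z_{23}$ or $Z_{14}$. Of these, only $Z_{13}$ and $Z_{23}$ are admissible.

Finally, a non-admissible plane equals $\{z:\sigma(z)w=0\}$ for some $w\ne0$. Since $\rho(\mathfrak{sl}_2)=\mathfrak{so}(2,1)$, the line $\langle w\rangle$ is equivalent to $\langle e_3\rangle$, $\langle e_4\rangle$ or $\langle e_3+e_7\rangle$. So the plane is equivalent to $Z_{34}$, $Z_{14}$ or $Z_-$, and its quartic is a multiple of a square. In our list this happens only for $Z_{23}$ and for (d) with $s=1$. There $\alpha=-\frac13$ gives $Z_+$, and $\alpha=1$ gives $Z_-$. ∎

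## 8. The converse

By (2) and (3), the spaces listed in the Theorem are subalgebras.

### Socle and indecomposability

By Engel's theorem, an ideal that acts nilpotently kills the socle.

*Type I.* The ideal $\langle Y_1,Y_2\rangle$ has common kernel $F+\langle e_4\rangle$. The affine action has no invariant point or line, because it is transitive or contains $T$, whose orbits are parabolas. By (∗∗), the only minimal invariant subspace of $F$ is $\langle e_1\rangle$.

Any other minimal invariant subspace would be a non-null line $\langle e_4+f\rangle$ with $f\in F$. It would be killed by $\mathfrak h$, and $(f_2,f_3)/\sqrt2$ would be a fixed point. So $S=\langle e_1\rangle$, which implies indecomposability.

*Type II.* The ideal $\mathfrak n(Z)$ has common kernel $\langle e_1,e_2\rangle\oplus\ker Z$. Here $\ker Z=0$ except for $Z_{14}$ and $Z_{34}$ in (II.4c). In those two cases $\ker Z$ is a line, and $k(P,\varepsilon_2,0)$ is not semisimple on the common kernel. So $S=\langle e_1,e_2\rangle$ in all cases.

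Suppose $V=V_1\oplus V_2$ is an invariant orthogonal splitting. The map $\Gamma$ has rank 2 and image $S$, and it has even rank on each summand. So $S$ lies in one summand. The other has zero socle and is therefore zero.

*Type III.* Since $\ker W=F$ and $F$ is completely reducible, $S=F$. Given an invariant orthogonal splitting, the image $\langle e_1,e_2\rangle$ of $Y_1$ lies in one summand, say $V_1$, as above. The image of $W^2$ is $\langle e_1\rangle$, so $W^2=0$ on $V_2$. The kernel of $W$ on $V_2$ has dimension at most 1, so its rank there is at most 1. Being even, this rank is zero. Hence $V_2\subset F$ is isotropic, and $V_2=0$.

### Berger's criterion

Write $X\circ X'=XX'+X'X$. By Lemma 1, every linear relation among such products of elements of $\mathfrak h$ is a curvature tensor, so its contractions lie in $\underline{\mathfrak h}$.

*Types I and III.* Since $Y_i^2=0$, each $Y_i$ that lies in $\mathfrak h$ lies in $\underline{\mathfrak h}$. For $X_i=h(A_i,*,u^{(i)},*)$, $i=1,2$, polarising (5) gives
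$$X_1\circ Y_1+X_2\circ Y_2+X_0\circ W=0,\qquad X_0=h\Big(0,\,-\tfrac12\sum_i\det(u^{(i)},\varepsilon_i),\,\sum_i\tilde A_i\varepsilon_i,\,0\Big).$$
Omit any term with $X_i=0$. If the remaining factors lie in $\mathfrak h$, contraction with $y_1$ and $y_2$ shows that $X_1,X_2\in\underline{\mathfrak h}$.

With $X_2=0$, this applies to every $X_1\in\mathfrak h$ for the following algebras: those in (I.1), those in (I.2) other than $\langle T,D\rangle+M$, and those of Type III with $\mathfrak a\subset\mathbb RP$. In all cases it applies to every $X_1\in\mathfrak h\cap M$. The remaining generators are covered by the following choices, each of which has $X_0=0$.

- For $\langle T,D\rangle+M$ and (I.3), take $(X_1,X_2)=(D,T)$.
- For $\mathfrak d\ltimes M$, take $(X_1,X_2)=(P,I-P)$.
- For $\mathfrak a\ltimes M$ with $\mathfrak a=\mathfrak{co}_2$, $\mathfrak{sl}_2$ or $\mathfrak{gl}_2$, take any $A_1\in\mathfrak a$ and solve $\tilde A_2\varepsilon_2=-\tilde A_1\varepsilon_1$ for $A_2\in\mathfrak a$.

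*Type II.* Since $\Gamma^2=0$, we have $\Gamma\in\underline{\mathfrak h}$. The matrices $\Gamma\circ k(A,z,c)$ and $k(0,z,0)^2$ vanish outside the upper right block, where they equal $(2A-\tau I)J$ and $H(z)$. Contracting with $c$, we see that $k(A,z,c)\in\mathfrak h$ lies in $\underline{\mathfrak h}$ whenever $(2A-\tau I)J$ is in the span of $H(Z)$. This holds:

- for scalar $A$;
- for diagonal $A$, if $Z$ contains $Z_{23}$ or $Z_{14}$;
- for all $A$, if $Z=\mathbb R^4$;
- for $A\in\mathfrak{co}_2$, if $Z=Z_+$, because $H(3,0,1,0)+H(0,1,0,3)=-4I$.

Two generators remain. One is $P$ with $Z=Z_{24}$, which is equivalent to $I-P$ with $Z=Z_{13}$. The other is $k(P,\varepsilon_2,0)$ with $Z=Z_{34}$. With $E_i=k(0,\varepsilon_i,0)$ we have
$$P\circ E_4=0,\qquad k(P,\varepsilon_2,0)\circ E_4+E_3^2=0 .$$
Contracting these relations with $z_4$ gives the two generators. This completes the proof of the Theorem. ∎
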